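\documentstyle[preprint,prb,aps,amssymb]{revtex}

\begin{document}

\title{Third Sound in Spatially Ordered Superfluids\\
       beyond Linear Hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We derive the nonlinear fluctuating hydrodynamics of a superhexatic film whose
normal component is clamped to a substrate, and show that the linear theory of
this phase fails at long wavelengths. Bond-angle fluctuations give third sound
a line width $Ak^2\ln(1/k)$, with $A$ fixed by thermodynamic quantities and the
orientational diffusion constant. Without any expansion in the coupling, we
obtain the corresponding bound on the third-sound peak for a large class of
models and the complete line shape for the simplest of them. For an isotropic
superfluid, mode-coupling theory gives only $k^2\sqrt{\ln(1/k)}$. Third sound
can therefore distinguish between the two phases.
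\end{abstract}

\section{INTRODUCTION}
Adsorbed $^4$He offers one of the best opportunities to find a state of matter
that is superfluid and spatially ordered at the same time. An anomaly in the
third-sound resonances of films on hydrogen \cite{Mochel} led to the proposal
of a superhexatic phase, in which superfluidity coexists with
bond-orientational order. \cite{PRL} A phase of this kind is now also a
candidate for the second layer of helium on graphite. \cite{Naka,Nyeki}
Simultaneous calorimetric and torsional-oscillator measurements support this
view, but direct structural information is still lacking. \cite{Usami}

It is thus natural to ask whether the orientational order can be detected with
sound. Stoof, Mullen, Wallin, and Girvin \cite{SMWG} derived the linear
hydrodynamics of the superhexatic and found that, for a clamped normal
component, it reduces to
\begin{equation}
\label{linear}
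\frac{\partial^2\delta\rho}{\partial t^2}=c^2\nabla^2\delta\rho
   +D_3\frac{\partial}{\partial t}\nabla^2\delta\rho
\end{equation}
with a constant $D_3$. An ordinary superfluid film obeys the same equation, so
they concluded that a microscopic probe is required. Since then the
long-wavelength theory of supersolids \cite{AL} and of superfluid liquid
crystals has been developed much further, \cite{Son,Beekman,recent} but the
modes obtained in these works are again those of linearized equations.

In two dimensions, however, thermal fluctuations cannot be ignored. They make
the viscosity of a simple fluid diverge as the square root of a logarithm,
\cite{FNS} and their effects have also been studied in superfluids \cite{KLS}
and in freely suspended liquid crystals. \cite{KL} Two earlier works are
particularly close to ours. Mazenko, Ramaswamy, and Toner \cite{MRT} discovered
that the Goldstone mode of a bulk smectic leads to a divergent viscosity. The
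mechanism considered below is of the same type, and it is also akin to the
description of critical attenuation by a frequency-dependent specific heat.
\cite{FB} Hiura \cite{Hiura} performed a one-loop analysis of a two-dimensional
superfluid without momentum conservation or spatial order. At the particle-hole
symmetric point he found a divergent heat conductivity but a finite sound
damping constant.

Here we show that Eq.\ (\ref{linear}) does not hold in the superhexatic phase.
For wave numbers $k\rightarrow0$ the constant $D_3$ must be replaced by
\begin{equation}
\label{main}
D_3(k)\simeq A\ln\frac1k~,\qquad
A=\frac{T\rho_s}{16\pi D_6}
  \left(\frac{\partial\ln K}{\partial\rho}\right)_T^2~,
\end{equation}
where $\rho_s$ is the superfluid density, $K$ the Frank constant and $D_6$ the
diffusion constant of the bond angle. (We put $k_B=1$ and use microscopic units
inside logarithms.) To establish this we estimate resolvents by means of the
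entropy production. This idea comes from the mathematical theory of
superdiffusion, \cite{LQSY} where it has been used to bound Green-Kubo
integrals \cite{LRY} and, for the scalar Burgers equation, to find their sharp
asymptotics. \cite{CMT} The new element is that the bond angle of a clamped
film has no reversible dynamics. This allows us to treat a propagating mode at
its own frequency and at arbitrary coupling. To our knowledge neither Eq.\
(\ref{main}) nor such a nonperturbative line shape has been obtained before.

The remainder of the paper consists of four sections. Section \ref{NL} contains
the nonlinear equations. In Sec.\ \ref{EX} we derive our main results for the
superhexatic, which follow from a lattice version of these equations without
further approximation. In Sec.\ \ref{MC} we compare with the superfluid and
supersolid phases. That section relies on mode-coupling theory and is not
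mathematically rigorous. The physical picture and the experimental consequences
are the subject of Sec.\ \ref{DC}.

\section{NONLINEAR HYDRODYNAMICS OF A CLAMPED FILM}
\label{NL}
As in Ref.\ \onlinecite{SMWG} we assume that the substrate clamps the normal
component without selecting an orientation, and we leave out temperature
fluctuations and the dynamics of bound disclinations. The slow variables are
then the mass density $\rho$, the potential $\phi$ of the superfluid velocity
$\vec v_s=\nabla\phi$, and the bond angle $\vartheta$.

\subsection{Continuum equations}
The equilibrium fluctuations of $\delta\rho$, $\nabla\phi$ and
$\nabla\vartheta$ each scale as an inverse length. Compared with diffusion,
quadratic terms in the reversible currents are therefore marginal, whereas
higher powers and nonlinear dissipative terms are irrelevant. We thus need the
free energy up to third order. Rotations, reflections and time reversal allow
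only the cubic terms $\delta\rho^3$, $\delta\rho(\nabla\phi)^2$ and
$\delta\rho(\nabla\vartheta)^2$, all of which are contained in
\begin{equation}
\label{Fc}
F=\int d\vec x~\left\{f(\rho)+\frac{\rho_s(\rho)}{2}(\nabla\phi)^2
   +\frac{K(\rho)}{2}(\nabla\vartheta)^2\right\}~.
\end{equation}
With the chemical potential $\mu=\delta F/\delta\rho$ measured from its
equilibrium value, the equations of motion are
\begin{equation}
\label{lang}
\partial_t\rho=\frac{\delta F}{\delta\phi}+\sigma\nabla^2\mu+\eta_\rho~,\quad
\partial_t\phi=-\mu-\zeta\frac{\delta F}{\delta\phi}+\eta_\phi~,\quad
\partial_t\vartheta=-\Gamma\frac{\delta F}{\delta\vartheta}+\eta_\vartheta~.
\end{equation}
Here $\sigma$, $\zeta$ and $\Gamma$ are positive, and the $\eta$'s are
independent Gaussian white noises of strength $-2T\sigma\nabla^2$, $2T\zeta$
and $2T\Gamma$, respectively.

The last equation deserves two comments. First, symmetry would permit a
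marginal term $\vec v_s\cdot\nabla\vartheta$. Such a term changes $F$ at a rate
proportional to $\int d\vec x~(\vec v_s\cdot\nabla\vartheta)\nabla^2\vartheta$,
which can have either sign. For a nonuniform, divergence-free superflow at
uniform $\mu$ nothing in the other two equations can compensate for this, so
the second law excludes the term. Second, the relaxation of $\vartheta$ was
absorbed into the shear viscosity in Ref.\ \onlinecite{SMWG}. This is no longer
possible once the momentum equation is dropped, and we keep it as Zippelius,
Halperin, and Nelson did. \cite{ZHN}

Upon linearization the bond angle decouples and diffuses with $D_6=\Gamma K$.
At long wavelengths the density obeys Eq.\ (\ref{linear}) with
$c^2=\rho_s/\chi$ and $D_3=\sigma/\chi+\zeta\rho_s$, where
$\chi=\partial\rho/\partial\mu$.

\subsection{Lattice formulation}
To give the nonlinear equations a precise meaning we put them on a periodic
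square lattice with $N$ sites and unit spacing. Let
$e_x=\frac14\sum_{y\sim x}(\vartheta_y-\vartheta_x)^2$, with the sum over
nearest neighbors, be the lattice form of $(\nabla\vartheta)^2/2$. We take
\begin{equation}
\label{F}
F=\sum_x\left\{U(n_x)+Ke_x\right\}+W(\phi)~,\qquad
n_x=\rho_x+be_x+w_x(\phi)~,
\end{equation}
where $K>0$ and $b\neq0$ are now constants. The function $U$ is smooth, with
$U''$ between two positive constants. For $W$ and $w_x$ we can take any smooth,
periodic and translationally invariant functions of the phase differences, so
that vortices are allowed. All three cubic couplings of Eq.\ (\ref{Fc}) are
present, and the special form of Eq.\ (\ref{F}) amounts to a convenient choice
of the irrelevant terms. We also include in this class the {\it minimal model}
\begin{equation}
\label{min}
U(n)=\frac{n^2}{2\chi_0}~,\qquad w_x=0~,\qquad
W=\frac{\rho_s}{2}\sum_{\langle xy\rangle}(\phi_x-\phi_y)^2~,
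\end{equation}
which is the linear theory supplemented by a density dependence of the Frank
constant.

The stationary distribution is $e^{-F/T}$, with $\phi$ and $\vartheta$ defined
up to constants. Since the shift from $\rho_x$ to $n_x$ has unit Jacobian, the
$n_x$ are independent of each other and of $\phi$ and $\vartheta$. The same is
then true of the $\mu_x=U'(n_x)$, which have zero mean. Moreover, $\vartheta$
is Gaussian and independent of $\phi$. Adding $-\mu_0\sum_x\rho_x$ to $F$
changes its stiffness into $K+b\mu_0$. Hence $K$ and
\begin{equation}
\beta\equiv\frac bK=\frac{\partial\ln K}{\partial\mu}
   =\chi\frac{\partial\ln K}{\partial\rho}
\end{equation}
are the true thermodynamic quantities and receive no fluctuation corrections.

We denote by $L$ the generator of Eq.\ (\ref{lang}), i.e., the adjoint of the
Fokker-Planck operator. Its reversible part is antisymmetric in the equilibrium
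scalar product $\langle X^*Y\rangle$ and vanishes on functions of $\vartheta$
alone. Its dissipative part $S$ is symmetric, with
\begin{eqnarray}
\label{dir}
{\cal E}(X,Y)\equiv-\langle X^*SY\rangle
 &=&T\sigma\sum_s\epsilon_s\langle(\partial_sX)^*\partial_sY\rangle
 \nonumber\\
 &+&T\sum_x\left\langle
   \zeta\frac{\partial X^*}{\partial\phi_x}\frac{\partial Y}{\partial\phi_x}
  +\Gamma\frac{\partial X^*}{\partial\vartheta_x}
         \frac{\partial Y}{\partial\vartheta_x}\right\rangle~.
\end{eqnarray}
Derivatives with respect to $\phi$ and $\vartheta$ are always at fixed $\rho$.
The letters $k,p,q,r,s$ stand for wave vectors and, in estimates, for their
lengths. We use $X_q=N^{-1/2}\sum_xe^{-iq\cdot x}X_x$,
$\partial_s=N^{-1/2}\sum_xe^{-is\cdot x}\partial/\partial\rho_x$, and
$\epsilon_q=4-2\cos q_1-2\cos q_2$. Brillouin-zone averages are written as
$[h]=N^{-1}\sum_qh_q$.

\section{THIRD SOUND IN THE SUPERHEXATIC PHASE}
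\label{EX}
We fix $k\neq0$ and a complex frequency $z$ with $\lambda={\rm Re}\,z>0$, and
define
\begin{equation}
\overline X=\int_0^\infty dt~e^{-zt}\langle X(t)\mu_k^*(0)\rangle~,\qquad
C(k,z)=\overline{\mu_k}~.
\end{equation}
In the following $N$ is taken large first, so that zone averages become
integrals. The constants implied by $O(\cdot)$ and $\lesssim$ may depend on the
parameters of the model, but not on $N$ or $k$.

\subsection{Exact relations}
The Laplace transforms obey the equation of motion
\begin{equation}
\label{eom}
z\overline X-\overline{LX}=\langle\mu_k^*X\rangle~.
\end{equation}
They can also be written as $\overline X=\langle u^*X\rangle$, with
$u=(z^*-L^\dagger)^{-1}\mu_k$. The real part of
$C=\langle u^*(z^*-L^\dagger)u\rangle$ is
\begin{equation}
\label{norm}
{\cal N}^2\equiv{\rm Re}\,C=\lambda\langle|u|^2\rangle+{\cal E}(u,u)~.
\end{equation}
This identity enables us to bound higher correlation functions by $C$ itself.

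Consider first functions $G_s$ that do not depend on $\rho$. For
$\epsilon_s>\lambda$ we integrate by parts,
$\langle u^*\mu_sG_s\rangle=T\langle G_s\partial_su^*\rangle$, and compare with
the first term of Eq.\ (\ref{dir}). For the remaining $s$ we compare with
$\lambda\langle|u|^2\rangle$, using that the $\mu_sG_s$ are orthogonal and have
squared norms $\langle\mu_x^2\rangle\langle|G_s|^2\rangle$. The Schwarz
inequality then gives
\begin{equation}
\label{mu}
\Big|\sum_s\overline{\mu_sG_s}\Big|^2\leq
 {\cal N}^2\sum_s\Lambda_s\langle|G_s|^2\rangle~,\qquad
\Lambda_s=\left\{\begin{array}{ll}
 T/(\sigma\epsilon_s)~,&\epsilon_s>\lambda~,\\
 \langle\mu_x^2\rangle/\lambda~,&\epsilon_s\leq\lambda~.
\end{array}\right.
\end{equation}
Note that $[\Lambda]\lesssim\ln(1/\lambda)$ for small $\lambda$. In the minimal
model we will also meet $G_s$ that are linear in $\mu$. The same argument
applies if $\mu_sG_s$ is replaced by the Wick product
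$(\mu_s-T\partial_s)G_s$. The right-hand side is then doubled, because the
Gaussian field $\mu$ can be paired in two ways.

Next we turn to the bond angle. The amplitudes
$\xi_q=(K\epsilon_q/T)^{1/2}\vartheta_q$ are Gaussian with unit variance for
$q\neq0$. From $\partial F/\partial\vartheta_x=
\sum_{y\sim x}\{K+b(\mu_x+\mu_y)/2\}(\vartheta_x-\vartheta_y)$ we find
\begin{equation}
\label{xi}
L\xi_q=-D_6\epsilon_q\Big(\xi_q+\frac{\beta}{\sqrt N}
   \sum_s m(q,q-s)\mu_s\xi_{q-s}\Big)~,\quad
m(q,r)=\frac{\epsilon_q+\epsilon_r-\epsilon_{q-r}}
            {2\sqrt{\epsilon_q\epsilon_r}}~,
\end{equation}
where $m=0$ if one of its arguments vanishes. The vertex $m(q,r)$ is the real
part of the scalar product of the unit vectors along $(1-e^{iq_1},1-e^{iq_2})$
and $(1-e^{ir_1},1-e^{ir_2})$. Therefore $|m|\leq1$ and
$1-m(q,q-p)\lesssim p^2/q^2$.

For a total wave vector $p\neq0$ and a kernel $h_q=h_{p-q}$ with $h_0=0$ we
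introduce
\begin{equation}
X_p(h)=\frac1{\sqrt N}\sum_qh_q\xi_q\xi_{p-q}~,\quad
\gamma_q=D_6(\epsilon_q+\epsilon_{p-q})~,\quad m_q=m(q,q-p)~.
\end{equation}
Because $p\neq0$, the second derivatives in $L$ do not contribute to $LX_p$.
Using Eq.\ (\ref{xi}) and separating off the contraction of the two $\xi$'s, we
obtain the operator identity
\begin{equation}
\label{id}
-LX_p(h)=X_p(\gamma h)+\beta[\gamma hm]\,\mu_p+\sum_s\mu_sH_s(h)~,
\end{equation}
where
\begin{equation}
\label{H}
H_s(h)=\frac{2\beta}{N}\sum_qD_6\epsilon_qh_q\,m(q,q-s)
   \left(\xi_{q-s}\xi_{p-q}-\delta_{s,p}\right)~.
\end{equation}
Wick's theorem and $D_6\epsilon_q\leq\gamma_q$ give
\begin{equation}
\label{wick}
{\cal E}(X_p(h),X_p(h))=2[\gamma|h|^2]~,\qquad
\langle|H_s(h)|^2\rangle\leq\frac{8\beta^2}{N}[\gamma^2|h|^2]~.
\end{equation}
Finally, $X_p(h)$ depends only on $\vartheta$. It is thus uncorrelated with
$\mu_k$ at equal times, and $LX_p=SX_p$. The latter property implies
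$\overline{LX_p}=-{\cal E}(u,X_p)$ and consequently
\begin{equation}
\label{th}
\big|\overline{LX_p(h)}\big|^2\leq2{\cal N}^2[\gamma|h|^2]~.
\end{equation}

\subsection{Height of the third-sound peak}
\label{LB}
We now select the pairs of bond-angle modes that relax faster than a given rate
$\gamma_c$, where $p^2\lesssim\gamma_c\ll1$. Let $g_q=m_q/\gamma_q$ if
$\gamma_q>\gamma_c$ and $g_q=0$ otherwise. For $q\gg p$ we have
$\gamma_q=2D_6q^2\{1+O(p/q)+O(q^2)\}$, so that
\begin{equation}
\label{I}
I\equiv[gm]=[\gamma g^2]=\frac{\ln(1/\gamma_c)}{8\pi D_6}+O(1)~,\quad
[g^2]\lesssim\frac1{\gamma_c}~,\quad
[g^2/\gamma]\lesssim\frac1{\gamma_c^2}~.
\end{equation}

We take $p=k$ and $\gamma_c=|z|$. Equation (\ref{id}) with $h=g/\gamma$, and
Eq.\ (\ref{eom}) with $X=X_k(g)$, combine into
\begin{equation}
\beta IC=-\frac1z\overline{LX_k(g)}-\overline{LX_k(g/\gamma)}
   -\sum_s\overline{\mu_sH_s(g/\gamma)}~.
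\end{equation}
The three terms are bounded by Eqs.\ (\ref{mu}), (\ref{wick}) and (\ref{th}).
Since ${\cal N}^2\leq|C|$, we find
\begin{equation}
|\beta|I\,|C|^{1/2}\leq\frac{\sqrt{2I}}{|z|}+\sqrt{2[g^2/\gamma]}
   +\sqrt{8\beta^2[\Lambda][g^2]}~.
\end{equation}
If $|z|\ln(1/\lambda)\lesssim1$, the last two terms are $O(1/|z|)$. We have
thus arrived at our first result. For every model of the form (\ref{F}), and
for $z\rightarrow0$ with $k^2\lesssim|z|$ and $|z|\ln(1/\lambda)\lesssim1$,
\begin{equation}
\label{bound}
|C(k,z)|\leq\frac{16\pi D_6}{\beta^2|z|^2\ln(1/|z|)}
   \left\{1+O\left(\frac1{\sqrt{\ln(1/|z|)}}\right)\right\}~.
\end{equation}
The condition on $\lambda$ permits an exponentially fine frequency resolution.

A sound mode with damping constant $D_3$ has the peak value
$C(k,-ick)=T/(\chi D_3k^2)$. If $D_3(k)$ is defined through this height, Eq.\
(\ref{bound}) states that
\begin{equation}
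D_3(k)\geq A\ell\,\{1-O(\ell^{-1/2})\}~,\qquad\ell\equiv\ln(1/k)~,
\end{equation}
with $A=Tc^2\beta^2/(16\pi D_6\chi)$. This is the amplitude in Eq.\
(\ref{main}).

The bound also has a consequence for the density that requires no assumption on
the line shape. Let $\Omega$ consist of two frequency windows around $\pm ck$,
with a half width $\delta$ such that $k^2\leq\delta=o(k^2\ell)$. The spectral
weight of $\mu_k$ in each window is at most
$2\delta\,{\rm Re}\,C(k,\delta\mp ick)$, so its weight $P_\mu$ in $\Omega$
tends to zero. Let $P_\rho$ be the spectral weight of $\rho_k$ outside
$\Omega$. Applying the Schwarz inequality to the cross spectrum, separately
inside and outside $\Omega$, we get
\begin{equation}
T=\langle\mu_k^*\rho_k\rangle\leq
 \sqrt{P_\mu\langle|\rho_k|^2\rangle}+\sqrt{\langle\mu_x^2\rangle P_\rho}~.
\end{equation}
For a bounded static structure factor it follows that
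$P_\rho\geq T^2/\langle\mu_x^2\rangle-o(1)$. In contrast, Eq.\ (\ref{linear})
predicts $P_\rho\rightarrow0$ as soon as $\delta/k^2\rightarrow\infty$. It is
therefore incorrect for every constant $D_3$.

\subsection{Line shape}
\label{LS}
We next show that the bound is saturated in the minimal model. We resolve the
peak by putting
\begin{equation}
\label{z}
z=-ick+yk^2\ell~,
\end{equation}
with $y$ fixed and ${\rm Re}\,y>0$. In particular $\lambda\geq k^2$ for small
$k$. The velocity is $c=(\rho_s/\chi)^{1/2}$, where $\chi=\chi_0+T\beta^2/2$
follows from $\langle\rho\rangle=\chi_0\mu_0-bT/\{2(K+b\mu_0)\}$.

The definition of $n_x$ reads $\rho_k=\chi_0\mu_k-(T\beta/2)X_k(m)$. To
eliminate the second term we insert Eq.\ (\ref{id}) with $h=m/(z+\gamma)$ into
Eq.\ (\ref{eom}). This yields
\begin{equation}
\label{rho}
\overline{\rho_k}=\chi(k,z)C+\frac{T\beta}{2}\overline R~,\qquad
R=\sum_p\mu_pH_p(h)~,
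\end{equation}
with the dynamic compressibility
\begin{equation}
\label{chi}
\chi(k,z)=\chi_0+\frac{T\beta^2}{2}\left[\frac{\gamma m^2}{z+\gamma}\right]
  =\chi-\frac{T\beta^2}{16\pi D_6}\,z\ln\frac1z+O(k)~.
\end{equation}
Writing $\nu_p=z+\zeta\rho_s\epsilon_p$, the continuity equation and the
Josephson relation become
\begin{equation}
\label{cj}
z\overline{\rho_k}-T=\rho_s\epsilon_k\overline{\phi_k}-\sigma\epsilon_kC~,
\qquad\nu_k\overline{\phi_k}=-C~.
\end{equation}
Together with Eq.\ (\ref{rho}) they give the exact relation
\begin{equation}
\label{exact}
\Delta\,C=T-\frac{T\beta}{2}z\overline R~,
\end{equation}
in which
\begin{equation}
\label{Delta}
\Delta=z\chi(k,z)+\sigma\epsilon_k+\frac{\rho_s\epsilon_k}{\nu_k}
   =\chi k^2\ell\,(2y+A)+O(k^2)~.
\end{equation}

Everything beyond one loop is contained in $\overline R$. Because
$|\gamma h|\leq1$, Eq.\ (\ref{mu}) immediately gives
$|\overline R|^2\lesssim\ell{\cal N}^2$. This just fails to make the remainder
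negligible. The physical reason is that $R$ contains pairs of long-wavelength
sound waves, and we have not yet used that these are anomalously damped
themselves.

Only the annulus $2k\leq p\leq1/\ell$ needs a better treatment, since Eq.\
(\ref{mu}) bounds the contribution of all other $p$ to $\overline R$ by
$O({\cal N}\sqrt{\ln\ell})$. In the annulus $p'=k-p$ is comparable in length to
$p$. Equation (\ref{H}) shows that $H_p(h)=N^{-1/2}X_{p'}(j)$, with a
$p$-dependent kernel obeying $|j_q|\leq2|\beta|$. From now on $\gamma$, $m$,
$g$ and $H_s$ refer to the total wave vector $p'$, and we choose
$\gamma_c=|p|$. Then $I$ is of order $\ln(1/p)$, and $\alpha=[jm]/I$ is at most
of order $1/\ln(1/p)$. We decompose each term of $R$ as
\begin{equation}
\label{split}
\mu_pX_{p'}(j)=\alpha(\mu_p+\nu_p\phi_p)X_{p'}(g)+\mu_pX_{p'}(j-\alpha g)
   +\nu_p\phi_pX_{p'}(-\alpha g)
\end{equation}
and estimate the three parts in turn. A prime on a sum or integral restricts it
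to the annulus.

In the first part we recognize $\mu_p+\nu_p\phi_p=(z-L)\phi_p$. The noises of
$\phi$ and $\vartheta$ are independent, so this part equals
$\alpha(z-L)(\phi_pX_{p'}(g))+\alpha\phi_pLX_{p'}(g)$. The first term drops out
by Eq.\ (\ref{eom}), and for the second a partial integration gives
\begin{equation}
\label{parts}
\overline{\phi_pLX_{p'}}=-T\Gamma\sum_x\left\langle\phi_p
  \frac{\partial u^*}{\partial\vartheta_x}
  \frac{\partial X_{p'}}{\partial\vartheta_x}\right\rangle~.
\end{equation}
The $\phi_p$ are mutually orthogonal and independent of $\vartheta$, with
$\langle|\phi_p|^2\rangle=T/(\rho_s\epsilon_p)$. We sum over $p$ and then apply
the Schwarz inequality. The squared contribution to $\overline R$ is at most
\begin{equation}
\label{one}
\frac{{\cal N}^2}{N}{\sum_p}'\,2I|\alpha|^2\langle|\phi_p|^2\rangle
 \lesssim{\cal N}^2{\int}'\frac{d^2p}{p^2\ln(1/p)}
 \lesssim{\cal N}^2\ln\ell~.
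\end{equation}

The other two parts have the form $\psi_pX_{p'}(\kappa)$, with $\psi_p$ equal
to $\mu_p$ or $\nu_p\phi_p$. In both cases $\langle|\psi_p|^2\rangle\lesssim1$,
because $\langle|\nu_p\phi_p|^2\rangle\lesssim k^2/p^2+p^2$. We multiply Eq.\
(\ref{id}) for the kernel $\kappa/\gamma$ by $u^*\psi_p$ and again integrate by
parts. The result is
\begin{eqnarray}
\label{gen}
\overline{\psi_pX_{p'}(\kappa)}+\beta[\kappa m]\,\overline{\psi_p\mu_{p'}}
&=&T\Gamma\sum_x\left\langle\psi_p
  \frac{\partial u^*}{\partial\vartheta_x}
  \frac{\partial X_{p'}(\kappa/\gamma)}{\partial\vartheta_x}\right\rangle
  \nonumber\\
&-&\sum_s\overline{(\mu_s-T\partial_s)\{\psi_pH_s(\kappa/\gamma)\}}~.
\end{eqnarray}
The term with $\partial_s$ vanishes for $\psi_p=\nu_p\phi_p$. For
$\psi_p=\mu_p$ it accounts for the derivative that acts on $\mu_p$. Indeed, the
coefficient of $\mu_s$ in $-LX_{p'}$ is $\Gamma b\sum_x(\partial
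e_{-s}/\partial\vartheta_x)(\partial X_{p'}/\partial\vartheta_x)$, and it
equals $H_s$ unless $s=p'$. Since $-p\neq p'$ and
$\partial\mu_p/\partial\vartheta_x=(b/\chi_0)\,\partial
e_p/\partial\vartheta_x$, we have
\begin{equation}
\Gamma\sum_x\frac{\partial\mu_p}{\partial\vartheta_x}
  \frac{\partial X_{p'}}{\partial\vartheta_x}
  =\frac{H_{-p}}{\chi_0}=\sum_sH_s\,\partial_s\mu_p~.
\end{equation}

We now apply $N^{-1/2}\sum_p'$ to Eq.\ (\ref{gen}). The first term on the right
is estimated as in Eq.\ (\ref{one}), and the second by the Wick-ordered form of
Eq.\ (\ref{mu}). With Eq.\ (\ref{I}) and $[1/\gamma]\lesssim\ln(1/p)$, the
squared modulus of the right-hand side is at most a constant times
${\cal N}^2$ times
\begin{equation}
{\int}'d^2p\left\{[|\kappa|^2/\gamma]+\ell\,[|\kappa|^2]\right\}
\lesssim{\int}'d^2p\left\{\ln\frac1p+\frac1{p^2\ln^2p}+\frac\ell p\right\}
\lesssim1~.
\end{equation}
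There remains the term with $[\kappa m]$ on the left. For the second part of
Eq.\ (\ref{split}) it is zero by our choice of $\alpha$. For the third part
$|[\kappa m]|\leq2|\beta|$, and Eq.\ (\ref{mu}) with $s=p'$ bounds its square
by a constant times
\begin{equation}
{\cal N}^2{\int}'\frac{d^2p}{p^2}\left(\frac{k^2}{p^2}+p^2\right)
  \lesssim{\cal N}^2~.
\end{equation}

Altogether we have $|\overline R|^2\lesssim{\cal N}^2\ln\ell$. Equation
(\ref{bound}) gives ${\cal N}^2\lesssim1/(k^2\ell)$, and hence
$|z\overline R|^2\lesssim(\ln\ell)/\ell$. The remainder in Eq.\ (\ref{exact})
thus vanishes for $k\rightarrow0$, however large the coupling is.

To pass to the density, we note that Eq.\ (\ref{rho}) now implies
$\overline{\rho_k}=\chi C\{1+O(k\ell)\}$. By time reversal and inversion
symmetry, $\overline{\rho_k}$ is also the Laplace transform of
$\langle\mu_k(t)\rho_k^*(0)\rangle$. The analog of Eq.\ (\ref{cj}) for the
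density autocorrelation $C_\rho$ is therefore
$zC_\rho=\langle|\rho_k|^2\rangle-(\sigma+\rho_s/\nu_k)\epsilon_k
\overline{\rho_k}$, which gives $C_\rho=\chi^2C\{1+O(k\ell)\}$. We finally
obtain our second result. In the minimal model, for all positive values of the
parameters, any $b\neq0$, and $z$ given by Eq.\ (\ref{z}),
\begin{equation}
\label{lorentz}
C_\rho(k,z)=\frac{T\chi/2}{z+ick+Ak^2\ell/2}
   \left\{1+O\left(\sqrt{\frac{\ln\ell}{\ell}}\right)\right\}~.
\end{equation}

Convergence of these transforms for every $y$ implies that the spectrum around
$ck$, on the scale $k^2\ell$, converges to a Lorentzian of weight $T\chi/2$.
This line and its mirror image exhaust the sum rule
$\langle|\rho_k|^2\rangle\rightarrow T\chi$. Consequently
\begin{equation}
\langle\rho_k(t)\rho_k^*(0)\rangle=
  T\chi\cos(ckt)\exp\left\{-\frac A2k^2\ln(1/k)\,|t|\right\}+o(1)~,
\end{equation}
uniformly for bounded $k^2\ell t$. This is the precise meaning of Eq.\
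(\ref{main}).

\section{COMPARISON WITH OTHER SUPERFLUID PHASES}
\label{MC}
To use Eq.\ (\ref{main}) as a signature we must know what the remaining cubic
couplings do in the absence of orientational order. We calculate this in
self-consistent mode-coupling theory, \cite{FNS} in the kinetic form that goes
back to Akhiezer. \cite{Akh}

\subsection{Superfluid}
\label{SF}
In a slowly varying background a thermal sound wave has the frequency
$\omega_q=c(\rho)q+\rho_s'\,\vec v_s\cdot\vec q$, where a prime now denotes
$\partial/\partial\rho$. In a third-sound wave of frequency $\omega=ck$ we have
$v_s=c\,\delta\rho/\rho_s$. Hence
$\delta\ln\omega_q=(c'/c+\rho_s'\cos\varphi/\rho_s)\delta\rho$, with $\varphi$
the angle between the two wave vectors. Writing the wave action as
$(T/\omega_q)(1+a_q)$, the linearized kinetic equation is
\begin{equation}
\left(\partial_t+c\,\hat q\cdot\nabla+D_3(q)q^2\right)a_q
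   =\partial_t\ln\omega_q~.
\end{equation}
Each mode has an excess free energy $Ta_q^2/2$ and dissipates
$TD_3(q)q^2a_q^2$ per unit time. The total dissipation, divided by the mean
energy density $\langle\delta\rho^2\rangle/\chi$ of the wave, is
$k^2\delta D_3$. This gives
\begin{equation}
\label{ss}
\delta D_3=T\rho_s\int\frac{d^2q}{(2\pi)^2}
 \left(\frac{c'}{c}+\frac{\rho_s'}{\rho_s}\cos\varphi\right)^2
 \frac{D_3(q)q^2}{D_3(q)^2q^4+\omega^2(1-\cos\varphi)^2}~.
\end{equation}

The same reasoning provides a check on Sec.\ \ref{EX}. The relative excess
variance of a bond-angle mode obeys $(\partial_t+2D_6q^2)a_q=\partial_t\ln K$,
and its excess free energy is $Ta_q^2/4$. These modes therefore contribute
\begin{equation}
\label{tt}
\delta D_3=\frac{T\rho_s}{2}\left(\frac{K'}{K}\right)^2
  \int\frac{d^2q}{(2\pi)^2}\frac{2D_6q^2}{4D_6^2q^4+\omega^2}\simeq A\ell~,
\end{equation}
in agreement with the exact amplitude.

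The integral in Eq.\ (\ref{ss}) is cut off at $q\sim(\omega/D_3)^{1/2}$, that
is, at $\ln(1/q)\simeq\ell/2$. To logarithmic accuracy we thus find
\begin{equation}
\label{flow}
D_3(\ell)=D_3(0)+A\ell+A_s\int_0^{\ell/2}\frac{d\ell'}{D_3(\ell')}~,\quad
A_s=\frac{T\rho_s}{2\pi}\left\{\left(\frac{c'}{c}\right)^2
   +\frac12\left(\frac{\rho_s'}{\rho_s}\right)^2\right\}~.
\end{equation}
The dimensionless coupling $A_s/D_3^2$ decreases to zero, which is the usual
reason to expect that a one-loop equation is asymptotically exact.

For $A>0$ we have $D_3\geq D_3(0)+A\ell$. The integral is then $O(\ln\ell)$ and
$D_3=A\ell+O(\ln\ell)$. The interaction between sound waves therefore leaves
Eq.\ (\ref{main}) unchanged, also beyond the minimal model. The same $\ln\ell$
appeared in Eq.\ (\ref{one}).

In the isotropic superfluid $A=0$. With $\tau=\ln\ell$ and
$D_3=(\sqrt2A_s\ell)^{1/2}e^{Y(\tau)}$, Eq.\ (\ref{flow}) becomes
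\begin{equation}
2\,\frac{dY}{d\tau}=e^{-Y(\tau)-Y(\tau-\ln2)}-1~.
\end{equation}
Since $D_3$ is positive, increasing and concave, $d=\limsup|dY/d\tau|$ is at
most $1/2$. Asymptotically the two values of $Y$ in the exponent differ by at
most $d\ln2$, so the equation drives $Y$ into the interval
$|Y|\leq(d\ln2)/2$. Substituting this back gives $d\leq(2^d-1)/2\leq d/2$.
Hence $d=0$, $Y\rightarrow0$, and
\begin{equation}
\label{iso}
D_3(k)\simeq\left(\sqrt2\,A_s\ln\frac1k\right)^{1/2}~.
\end{equation}
The limit of $D_3(k)/\ln(1/k)$ is thus zero in the superfluid and equal to $A$
in the superhexatic.

\subsection{Supersolid}
For the supersolid we use the variables of Andreev and Lifshitz, \cite{AL} with
a single superfluid phase and a displacement field. If the substrate exerts
friction on the lattice without pinning it, the longitudinal and transverse
displacements diffuse with constants $D_L$ and $D_T$. Their moduli $K_L$ and
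$K_T$ are those at fixed chemical potential, because sound equilibrates $\mu$
much faster than these modes relax. At the wave vector of the third-sound wave
itself the lattice is frozen, since $\omega\gg D_{L,T}k^2$. Reflection symmetry
about $\vec q$ prevents a uniform $\delta\rho$ from mixing the two branches.
Each of them then contributes a term of the form (\ref{tt}), and
\begin{equation}
D_3(k)\simeq\frac{T\rho_s}{16\pi}\sum_{i=L,T}\frac1{D_i}
  \left(\frac{\partial\ln K_i}{\partial\rho}\right)^2\ln\frac1k~,
\end{equation}
with the derivatives taken at fixed lattice spacing. A pinned lattice has no
such slow modes and leads back to Eq.\ (\ref{iso}).

\section{CONCLUSIONS AND DISCUSSION}
\label{DC}
We have shown that orientational order changes the long-wavelength law for the
damping of third sound. The bound (\ref{bound}) holds for all models of the
form (\ref{F}), and the line shape (\ref{lorentz}) holds for the minimal model
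at any coupling. The extension of the line shape to general couplings, and the
results for the superfluid and the supersolid, rest on mode-coupling theory.

The underlying physics is simple. A compression changes the Frank constant, and
each bond-angle mode needs a time $1/(2D_6q^2)$ to adjust its thermal
amplitude. Every octave of $q$ above $(\omega/D_6)^{1/2}$ adds the same amount
to the loss. For thermal sound waves the corresponding growth limits itself,
because the extra damping shortens the lifetime of the modes that cause it. The
bond angle of a clamped film has no such feedback, so the full logarithm
survives. The effect needs only a soft bond angle and does not require a
macroscopic orientation of the sample.

In a resonator Eq.\ (\ref{main}) corresponds to
$Q^{-1}\simeq(A\omega/c^2)\ln(1/\omega)$. At the mode-coupling level the real
part of Eq.\ (\ref{chi}) gives in addition
\begin{equation}
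\frac{c(\omega)-c}{c}\simeq\frac{\pi A}{4c^2}\,\omega~.
\end{equation}
This dispersion is linear in the frequency and contains no cutoff. In the
isotropic film its coefficient tends to zero. Moreover, the Frank constant
approaches its universal value $72T/\pi$ at the disclination-unbinding
temperature $T_c(\rho)$ with a square-root cusp. \cite{NH} If $D_6$ remains
finite and $dT_c/d\rho\neq0$, we therefore expect $A$ to grow as $1/(T_c-T)$
and to vanish above $T_c$. At a fixed frequency this singularity will be
rounded by the dynamics of disclination pairs, which we have not treated.

Several conditions must be met in an experiment. Bound vortex pairs contribute
a loss $Q^{-1}\propto\omega^{\pi K_s-2}$, where $K_s=\hbar^2\rho_s/(M^2T)$ and
$M$ is the atomic mass. \cite{AHNS} This is subleading for $\pi K_s>3$, a
condition that is fulfilled at half the Kosterlitz-Thouless temperature, where
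the anomaly of Ref.\ \onlinecite{Mochel} occurs. Pinning of the bond angle by
the substrate cuts off the logarithm below the corresponding relaxation rate,
and thermal losses add a background that is not included here. Finally, for
$T=0.1$ K and 5 atoms/nm$^2$ we have
\begin{equation}
A\simeq3\times10^{-3}\,\frac{\rho_s}{\rho}
  \left(\frac{\partial\ln K}{\partial\ln\rho}\right)^2
  \frac{(\hbar/M)^2}{D_6}~.
\end{equation}
We know of no measurement of $D_6$ in helium and therefore cannot say whether
the effect is visible in existing resonators. The most favorable situation is a
film just below $T_c$ in which the orientation relaxes slowly.

\end{document}
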